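\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{titlesec}

\title{A Short Proof of the Existence of\\ Exceptional Rays on Regular Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\titleformat*{\subsection}{\normalsize\bfseries}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\ssust}{s_{\text{sust}}}
\DeclareMathOperator*{\esssup}{ess\,sup}

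\begin{document}

\maketitle

\begin{abstract}
Gurel-Gurevich and Hen proved that a non-constant ergodic process on the edges of the \(d\)-regular tree, whose marginal \(X\) has finite variance, has rays of lower asymptotic mean at least \(\EE(X)+\delta\), with \(\delta>0\) determined by the law of \(X\). We give an elementary proof, based on one recursion and one inequality between real numbers. It requires only a first moment and shows that one can take \(\delta=\frac14\EE|X-\EE(X)|\). The same argument gives their theorem on vertex processes.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix \(d\ge3\), and assign random real values \(A\) to the edges of the \(d\)-regular tree \(T_d\), with a joint law that is preserved by every automorphism. All edges then share one marginal distribution \(X\), and along a path chosen in advance the average value has expectation \(\EE(X)\). Can we do better by looking at the values first and choosing a ray afterwards, no matter how the values depend on each other?

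The question goes back to Benjamini and Gurel-Gurevich \cite{BG}, who studied it for percolation. They considered
\[
D_d(p)=\inf_A\ \esssup\ \sup_\gamma\ \limsup_{n\to\infty}\frac1n\sum_{k=1}^n A(\gamma_{k-1},\gamma_k),
\]
where \(\gamma\) runs over rays and \(A\) over invariant \(\{0,1\}\)-valued edge processes of mean \(p\in(0,1)\). By applying H\"aggstr\"om's theorem on infinite clusters \cite{Haggstrom} to unions of independent copies of \(A\), they obtained \(D_d(p)>p\) for \(d\ge4\), and for part of the range of \(p\) when \(d=3\). Gurel-Gurevich and Hen \cite{GH} settled the remaining cases. They allow real values, and they work with the following more demanding quantity.

\begin{definition}[Sustainable speed]
For a process \(A\) on the edges or vertices of \(T_d\), let \(A_{x,y}\) be the sum of its values on the path from \(x\) to \(y\). The \textbf{lower mean} of a ray \(\gamma\) and the \textbf{sustainable speed} of \(A\) are
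\[
\MM_\ast(\gamma)=\liminf_{n\to\infty}\frac1n A_{\gamma_0,\gamma_n},\qquad \ssust(A)=\sup_\gamma\MM_\ast(\gamma).
\]
\end{definition}

Their main result \cite[Theorem 1.3]{GH} is that if \(A\) is an ergodic edge process, and \(X\) is non-constant with finite variance, then \(\ssust(A)\) exceeds \(\EE(X)\) by an amount depending only on the law of \(X\). Their proof, the only one we know of, averages many independent copies of \(A\) and runs a random walk with long steps that favors paths of large sum. Its analysis uses the Howe--Moore property, the subadditive ergodic theorem, a Busemann function, a variance growth estimate and a quantitative central limit theorem.

We prove the theorem without any of these tools, under a weaker hypothesis and with an explicit gap.

\begin{theorem}\label{thm:edges}
Let \(A\) be an ergodic edge process on \(T_d\), \(d\ge3\), whose marginal \(X\) is integrable and non-constant, and put \(\mu=\EE(X)\). Then a.s.
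\begin{equation}\label{eqn:main}
\ssust(A)\ \ge\ \mu+\frac{(d-2)\,\EE\big((X-\mu)^+\big)}{1+(d-2)\,\PP(X>\mu)}\ >\ \mu+\delta_X,
\end{equation}
where \(\delta_X=\frac14\EE|X-\mu|>0\).
\end{theorem}

For percolation the bound takes a simple form, and at one value of \(p\) it is exact.

\begin{corollary}\label{cor:percolation}
For \(d\ge3\) and \(0<p<1\),
\[
D_d(p)\ge\frac{(d-1)p}{1+(d-2)p}>p.
\]
Moreover, \(D_d(1/d)=\frac12\).
\end{corollary}

Vertex processes behave differently. Let \(\mathcal S_{a,b}\) be the process that picks one of the two bipartite classes of \(T_d\) by a fair coin, and takes the value \(a\) there and \(b\) on the other class. All of its rays have mean \(\frac12(a+b)\). By \cite[Theorem 1.5]{GH}, there is no other obstruction when the variance is finite. Our argument gives this too, again assuming only a first moment.

\begin{theorem}\label{thm:vertices}
Let \(A\) be an ergodic vertex process on \(T_d\), \(d\ge 3\), with integrable marginal \(X\). Then either \(\ssust(A)>\EE(X)\) a.s., or \(A\) has the law of some \(\mathcal S_{a,b}\).
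\end{theorem}

The idea is as follows. A ray must leave a vertex through a different edge from the one it came in by, so no edge can carry more than half of the traffic at a vertex. If the edges are given weights in \([1,d-1]\), this constraint holds automatically. We show that for any such weights \(w\), chosen equivariantly, \(\ssust(A)\) is at least the weighted mean \(\EE(wA)/\EE(w)\). It then remains to give weight \(d-1\) to the edges whose value is above \(\mu\), and weight \(1\) to the rest.

The ingredients have precedents. The recursion we use is the value iteration for the minimal initial credit in energy games, see Brim et al.\ \cite{BCDGR}. Our way of showing that its limit is finite follows Loynes' stability argument for queues \cite{Loynes} and Garsia's proof of the maximal ergodic theorem \cite{Garsia}. The condition that no edge outweighs the others at a vertex is familiar for finite graphs. It is a special case of Seymour's cut condition for sums of circuits \cite{Seymour}, and Apte et al.\ \cite[Lemma 11]{Apte} use it to build non-backtracking walks with prescribed edge frequencies. From \cite{GH} we take the general idea of biasing toward large values and, for vertex processes, the device of averaging the two endpoints of an edge. Our contribution is the combination in Proposition~\ref{prop:weighted}. No result from these works is used in the proofs, and we do not address the other theorems of \cite{GH}, which compare notions of speed and compute the speed of random walks.

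Section~\ref{section:preliminaries} fixes notation. Section~\ref{section:weighted} proves the weighted bound, and Section~\ref{section:existence} deduces the results above by choosing the weights.

\section{Preliminaries}\label{section:preliminaries}

\subsection{Rays and directed edges}

We write \(x\sim y\) for adjacent vertices, and \((x;y)\) for the \textbf{directed edge} from \(x\) to \(y\). A \textbf{ray} is a sequence \(\gamma_0\sim\gamma_1\sim\cdots\) with \(\gamma_{k+1}\neq\gamma_{k-1}\) for all \(k\ge1\). Adding or removing a finite initial segment does not change \(\MM_\ast(\gamma)\). Hence \(\ssust\) is the same whether we take the supremum over all rays or only over those starting at a fixed root \(o\).

To treat both kinds of process at once, let \(A(x;y)\) be the value of the edge \(\{x,y\}\) if \(A\) is an edge process, and the value of the vertex \(y\) if \(A\) is a vertex process. In both cases \(A(x;y)\) is distributed as \(X\), and
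\begin{equation}\label{eqn:lower-mean}
\MM_\ast(\gamma)=\liminf_{n\to\infty}\frac1n\sum_{k=1}^nA(\gamma_{k-1};\gamma_k).
\end{equation}

\subsection{Invariant processes}

A process is \textbf{invariant} if its law is preserved by every automorphism of \(T_d\). It is \textbf{ergodic} if, in addition, every Borel set of configurations that is preserved by all automorphisms has probability \(0\) or \(1\).

Suppose that \(f\) assigns to each directed edge a number \(f(x;y)=f_A(x;y)\) which is a Borel function of \(A\). We call \(f\) \textbf{equivariant} if \(f_{\phi.A}(\phi x;\phi y)=f_A(x;y)\) for every automorphism \(\phi\). Any directed edge can be mapped to any other by an automorphism. Therefore, if \(A\) is invariant and \(f\) is equivariant, the law of \(f(x;y)\) is the same for all directed edges. We denote its expectation by \(\EE(f)\). This is the only consequence of invariance that Section~\ref{section:weighted} needs.

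\section{A Weighted Lower Bound for \texorpdfstring{\(\ssust\)}{the Sustainable Speed}}\label{section:weighted}

\begin{definition}
A \textbf{weighting} is an equivariant function \(w\) such that \(w(x;y)=w(y;x)\in[1,d-1]\) for all \(x\sim y\).
\end{definition}

The range \([1,d-1]\) is chosen for the sake of the following inequality.

\begin{lemma}\label{lemma:local}
If \(h_1,\dots,h_d\in\RR\) and \(w_1,\dots,w_d\in[1,d-1]\), then
\[
\sum_{i=1}^d w_i\min_{j\neq i}h_j\ \le\ \sum_{i=1}^d w_ih_i.
\]
\end{lemma}

\begin{proof}
Relabel so that \(h_1\le h_2\le\dots\le h_d\). The difference \(h_i-\min_{j\ne i}h_j\) equals \(-(h_2-h_1)\) for \(i=1\), and is at least \(h_2-h_1\) for \(i\ge2\). So the right side minus the left side is at least \((h_2-h_1)(w_2+\dots+w_d-w_1)\). This is nonnegative, because \(w_1\le d-1\le w_2+\dots+w_d\).
\end{proof}

\begin{proposition}\label{prop:weighted}
Let \(A\) be an invariant edge or vertex process with integrable marginal, and let \(w\) be a weighting.
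\begin{enumerate}
\item For every real \(c<\EE(wA)/\EE(w)\), with positive probability some ray has lower mean at least \(c\).
\item If \(A\) is ergodic, then \(\ssust(A)\ge\EE(wA)/\EE(w)\) a.s.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix \(c<\EE(wA)/\EE(w)\). Set \(g_0\equiv0\), and for \(n\ge0\) define
\begin{equation}\label{eqn:recursion}
\begin{aligned}
m_n(x;y)&=\min_{z\sim y,\ z\neq x}g_n(y;z),\\
g_{n+1}(x;y)&=\big(m_n(x;y)+c-A(x;y)\big)^+.
\end{aligned}
\end{equation}
(Picture a traveler who collects \(A\) and pays \(c\) at every step. Then \(g_n(x;y)\) is the least capital with which she can make \(n\) non-backtracking steps, the first being \((x;y)\), and never be in debt.)

By induction, \(g_n\) and \(m_n\) are nonnegative, equivariant and integrable. They are nondecreasing in \(n\), since \(g_1\ge g_0\) and the recursion preserves order. Let \(g\) and \(m\) be their limits, with values in \([0,\infty]\). These satisfy \eqref{eqn:recursion} with the indices removed.

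\medskip\noindent\emph{Step 1: \(g\) is finite somewhere with positive probability.}
Apply Lemma~\ref{lemma:local} to the numbers \(g_n(o;x)\) and the weights \(w(o;x)=w(x;o)\), where \(x\sim o\). This gives
\[
\sum_{x\sim o}w(x;o)\,m_n(x;o)\ \le\ \sum_{x\sim o}w(o;x)\,g_n(o;x).
\]
Taking expectations and dividing by \(d\), we get \(\EE(wm_n)\le\EE(wg_n)\le\EE(wg_{n+1})\). By \eqref{eqn:recursion}, \(g_{n+1}-m_n=\max\{c-A,\,-m_n\}\), and so
\[
\EE\big(w\max\{c-A,\,-m_n\}\big)\ge0.
\]
The integrand is bounded in absolute value by \(w|c-A|\). If \(m\) were a.s.\ infinite, dominated convergence would give \(\EE\big(w(c-A)\big)\ge0\), contrary to the choice of \(c\). Thus \(\PP(m(x;y)<\infty)>0\), and the event
\[
F_c=\{g(x;y)<\infty\text{ for some directed edge }(x;y)\}
\]
has positive probability.

\medskip\noindent\emph{Step 2: on \(F_c\), some ray has lower mean at least \(c\).}
Start from a directed edge with \(g(\gamma_0;\gamma_1)<\infty\). For \(k\ge1\), let \(\gamma_{k+1}\) minimize \(g(\gamma_k;z)\) over the neighbors \(z\neq\gamma_{k-1}\) of \(\gamma_k\). Then \(\gamma\) is a ray, and the recursion for the limits gives
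\[
g(\gamma_{k-1};\gamma_k)\ \ge\ g(\gamma_k;\gamma_{k+1})+c-A(\gamma_{k-1};\gamma_k).
\]
In particular \(g\) is finite all along \(\gamma\). Summing over \(k\) and using \(g\ge0\),
\[
\sum_{k=1}^nA(\gamma_{k-1};\gamma_k)\ \ge\ cn-g(\gamma_0;\gamma_1)\qquad\text{for all }n.
\]
By \eqref{eqn:lower-mean}, \(\MM_\ast(\gamma)\ge c\). This proves the first assertion.

\medskip
Since \(g\) is equivariant, \(F_c\) is a Borel event preserved by all automorphisms. If \(A\) is ergodic, then \(\PP(F_c)=1\), so \(\ssust(A)\ge c\) a.s. The second assertion follows on letting \(c\) increase to \(\EE(wA)/\EE(w)\) along a sequence.
\end{proof}

\section{Existence of Exceptional Rays}\label{section:existence}

\subsection{Proof of Theorem \ref{thm:edges}}

Take the weighting
\begin{equation}\label{eqn:weights}
w(x;y)=1+(d-2)\one_{A(x;y)>\mu},
\end{equation}
which is symmetric because \(A\) is an edge process. Since \(\EE(X-\mu)=0\),
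\[
\EE\big(w(A-\mu)\big)=(d-2)\,\EE\big((X-\mu)^+\big),\qquad \EE(w)=1+(d-2)\,\PP(X>\mu).
\]
Proposition~\ref{prop:weighted} now gives the first inequality in \eqref{eqn:main}. For the second, note that \(\EE(w)<d-1\le2(d-2)\), and that \(\EE((X-\mu)^+)=\frac12\EE|X-\mu|\), which is positive because \(X\) is non-constant. \qed

\subsection{Proof of Theorem \ref{thm:vertices}}

Put \(\mu=\EE(X)\). As in \cite{GH}, let \(\tilde A(x;y)=\frac12(A(x)+A(y))\). Its marginal \(\tilde X\) has mean \(\mu\). Take the weighting \(w=1+(d-2)\one_{\tilde A>\mu}\). Reversing the edge shows that \(\EE\big(w(x;y)A(y)\big)=\EE\big(w(x;y)A(x)\big)\), so \(\EE(wA)=\EE(w\tilde A)\). Applying Proposition~\ref{prop:weighted} to \(A\) itself, and computing as above, we get that a.s.
\[
\ssust(A)\ \ge\ \frac{\EE(w\tilde A)}{\EE(w)}\ \ge\ \mu+\tfrac14\EE|\tilde X-\mu|.
\]
If \(\tilde X\) is non-constant, we are done.

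Otherwise, a.s.\ \(A(y)-\mu=-(A(x)-\mu)\) for all \(x\sim y\). Writing \(R=A(o)-\mu\), we see that \(A\) equals \(\mu+R\) on the bipartite class of \(o\), and \(\mu-R\) on the other class. By ergodicity, \(|R|=\sup_v|A(v)-\mu|\) is a.s.\ equal to a constant \(r\). Since \(\EE(R)=0\), the variable \(R\) is uniform on \(\{-r,r\}\). Hence \(A\) has the law of \(\mathcal S_{\mu+r,\mu-r}\). \qed

\subsection{Proof of Corollary \ref{cor:percolation}}

For an invariant percolation of mean \(p\), the weighting \eqref{eqn:weights} has \(\EE(wA)=(d-1)p\) and \(\EE(w)=1+(d-2)p\). The lower bound on \(D_d(p)\) therefore follows from the first part of Proposition~\ref{prop:weighted}, which does not require ergodicity. At \(p=1/d\) the bound equals \(\frac12\), and Example~\ref{example:matching} below shows that \(D_d(1/d)\le\frac12\). \qed

\begin{example}\label{example:matching}
Color the edges of \(T_d\) properly with \(d\) colors by working outward from \(o\). At each vertex, distribute the unused colors uniformly at random among the uncolored edges. On every ball, whatever its center, the result is uniform among the proper colorings, so its law is invariant. The edges of the first color form an invariant perfect matching \(A\), with \(p=1/d\). No two consecutive edges of a ray are open, so every ray has upper density at most \(\frac12\).

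Any two perfect matchings of \(T_d\) differ by an automorphism, so \(A\) is ergodic. Thus, for every \(d\), the first inequality in \eqref{eqn:main} can hold with equality.
\end{example}

\begin{remark}
The arXiv version of \cite{BG} asks whether \(D_d(2x/d)\to x\) as \(d\to\infty\). By Corollary~\ref{cor:percolation}, the lower limit is at least \(2x/(1+2x)\), so the answer is negative for \(0<x<\frac12\).
\end{remark}

\paragraph*{Statement on AI Use.} This note, including its proofs, was written by an AI model.

\begin{thebibliography}{9}

\bibitem{Apte}
A.~Apte, S.~Chakrabarti, A.~Gu, S.~P.~Jordan, O.~Parekh, R.~Shaydulin, J.~Watkins, N.~Yosri and A.~Zalcman,
\emph{Cycle codes and decoded quantum interferometry}, arXiv:2609.40036 (2026).

\bibitem{BG}
I.~Benjamini and O.~Gurel-Gurevich,
\emph{Invariant \(\rho\)-percolation on regular trees}, Contemp.\ Math.\ \textbf{719}, Amer.\ Math.\ Soc.\ (2018), 29--32.
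Preprint version: \emph{A density version for H\"aggstr\"om's theorem}, arXiv:1702.04688.

\bibitem{BCDGR}
L.~Brim, J.~Chaloupka, L.~Doyen, R.~Gentilini and J.-F.~Raskin,
\emph{Faster algorithms for mean-payoff games}, Form.\ Methods Syst.\ Des.\ \textbf{38} (2011), 97--118.

\bibitem{Garsia}
A.~M.~Garsia,
\emph{A simple proof of E.~Hopf's maximal ergodic theorem}, J.\ Math.\ Mech.\ \textbf{14} (1965), 381--382.

\bibitem{GH}
O.~Gurel-Gurevich and N.~Hen,
\emph{Exceptional rays of invariant processes on trees}, arXiv:2611.29862 (2026).

\bibitem{Haggstrom}
O.~H\"aggstr\"om,
\emph{Infinite clusters in dependent automorphism invariant percolation on trees}, Ann.\ Probab.\ \textbf{25} (1997), 1423--1436.

\bibitem{Loynes}
R.~M.~Loynes,
\emph{The stability of a queue with non-independent inter-arrival and service times}, Proc.\ Cambridge Philos.\ Soc.\ \textbf{58} (1962), 497--520.

\bibitem{Seymour}
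P.~D.~Seymour,
\emph{Sums of circuits}, in: Graph Theory and Related Topics, Academic Press (1979), 341--355.

\end{thebibliography}

\end{document}
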